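\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title{\sc Oscillating domain walls and the Walker breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

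\begin{abstract}
A constant magnetic field moves a domain wall in a biaxial ferromagnet rigidly as long as it does not exceed the Walker field. For stronger fields, the wall is expected to oscillate and to slow down. We prove this for the one-dimensional Landau-Lifshitz-Gilbert equation. Near Walker's profiles, an oscillating wall exists if and only if the field is larger than the Walker field. It is unique up to translations and exponentially stable, and we determine its period and mean velocity. The Walker field has to be small, and the applied field has to be at most a fixed multiple of the damping constant. This includes weakly damped materials with hard-axis anisotropy of any given strength.
\end{abstract}

\section{Introduction}
A domain wall is a thin layer in which the magnetization of a ferromagnet turns from one easy direction to the opposite one (see Hubert and Sch\"afer \cite{HS}). A magnetic field along the easy axis favors one of the two domains and pushes the wall into the other. In a weak field the wall translates rigidly. At a critical field this motion ends: the magnetization inside the wall starts to precess, the velocity oscillates, and its mean value drops. The effect is called Walker breakdown. It was described by Slonczewski \cite{Sl} and by Schryer and Walker \cite{SW}, and it limits the speed of walls in magnetic nanowires (see \cite{Beach} for measurements).

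The classical model is one-dimensional. In suitable units, a magnetization $m=(m_1,m_2,m_3):\R\to S^2$ has the energy
\begin{align*}
 E(m)=\frac12\int_\R \big(\abs{m'}^2+1-m_1^2+Km_3^2\big)\,dx ,
\end{align*}
where $e_1$ is the easy axis and $K>0$ is the strength of the hard axis $e_3$. In the constant field $he_1$, the Landau-Lifshitz-Gilbert equation (LLG) with damping constant $\alpha>0$ is
\begin{align}\label{eq:LLG}
 \alpha m_t+m\times m_t=H-(H\cdot m)m,\qquad H=m''+(m_1+h)e_1-Km_3e_3,\qquad m(t,\pm\infty)=\mp e_1 .
\end{align}
Two kinds of moving walls are known explicitly:
\begin{itemize}
\item If $0<h\le h_W:=\alpha K/2$, there are the traveling waves of Walker \cite{SW}. Stability results for them are due to Takasao \cite{Ta} and Carbou \cite{Ca}.
\item If $K=0$, the equation is invariant under rotations about $e_1$, and there is a wall that translates and rotates rigidly \cite{GRS}. Its stability is studied in \cite{GGRS}, \cite{Ca}, and \cite{CI}.
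\end{itemize}
For $K>0$ and $h>h_W$, one expects what we call an \emph{oscillating wall}: a solution, defined for all times, with
\begin{align}\label{eq:osc}
 m(t+T,x+\ell)=\operatorname{diag}(1,-1,-1)\,m(t,x)
\end{align}
for some $T>0$ and $\ell\in\R$. During the time $T$, such a wall makes half a turn about the easy axis and advances by $\ell$. The usual description inserts Walker's profile with a time-dependent tilt angle $\phi$ into \eqref{eq:LLG} and arrives at $(1+\alpha^2)\dot\phi=h-h_W\sin2\phi$. This does not produce a solution, because the width of the profile changes with $\phi$. The description is supported by simulations \cite{SW} and by formal asymptotics \cite{GLRSS}; see also the recent soliton perturbation theory in \cite{Mi}. We know of no proof that \eqref{eq:LLG} has an oscillating wall for any $K>0$.

Time-periodic wall motions have been constructed in a different situation. Huber \cite{Hu} obtained them near the static N\'eel wall for time-periodic fields of small amplitude, and a reduced thin-film model is treated in \cite{CLMMP}. The recent asymptotic stability theorems \cite{IMS}, \cite{LWZ} concern undamped equations with rotational symmetry.

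Here we establish the Walker breakdown for \eqref{eq:LLG}. We fix an arbitrarily large number $M\ge2$ and assume
\begin{align}\label{eq:range}
 0<\alpha\le M,\qquad 0<K\le M,\qquad 0<h\le\min\{M\alpha,\,1-1/M\}.
\end{align}
(The domain $-e_1$ is unstable for $h>1$.) Our small parameter is
\begin{align*}
 \eps=\alpha K=2h_W .
\end{align*}
We show that there is an oscillating wall near Walker's profiles precisely when $h>h_W$, that it attracts all nearby solutions, and that
\begin{align*}
 T=\frac{\pi(1+\alpha^2)}{\sqrt{h^2-h_W^2}}\,\big(1+O(\eps)\big)
\end{align*}
uniformly down to the threshold (see Theorem \ref{thm:main}, which also gives the mean velocity).

As in \cite{Hu}, a periodic motion is found as a fixed point of the period map near a wall whose linearization, the product of a rotation-dilation and a symmetric operator, can be analyzed. There, the neutral direction is compensated by an additional unknown, namely the time average of the field. In our problem there are two neutral directions, and we handle them by modulating the position and the angle. The implicit function theorem used in \cite{Hu} has to be replaced by uniform estimates, for two reasons. First, $T$ diverges as $h\downarrow h_W$. Second, if $K$ is fixed and $\alpha$ is small, then the damping is of the same order as the perturbation and as the rate at which the linearization changes. Hence the stability of the linearization at each frozen angle is not sufficient.

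We resolve the second difficulty by an explicit transformation that turns the undamped linearizations at all Walker walls into one and the same dispersive equation. Spin waves then leave the wall long before the wall can amplify them, and the damping acts on them in the domains. The transformation rests on the classical Darboux factorization of the $\sech^2$ potential, which governs spin waves on a static wall \cite{Wi}. Such factorizations are a familiar tool for the stability of kinks \cite{KMMV}, and the absence of reflection is to be expected from the integrability of the undamped equation \cite{Sk}. The use of a moving frame and of modulation parameters follows \cite{CL} and \cite{CI}.

In Section \ref{sec:walls} we write LLG in coordinates adapted to Walker's profiles. Section \ref{sec:L} deals with the undamped linearization $\cL$, and Section \ref{sec:A} with the damped and time-dependent linearization $\cA$. The oscillating wall is constructed in Section \ref{sec:fix}.

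\paragraph{Notation.}
Integrals without limits are taken over $\R$, a prime denotes the spatial derivative, and a dot the time derivative. We write $u=u_1+iu_2$ for complex-valued functions and use the real scalar product $\ip uv=\operatorname{Re}\int u\bar v$. Operators are only required to be real-linear. The norm of $H^j=H^j(\R)$ is $\norm{\cdot}_j$, and $\norm\cdot=\norm\cdot_0$. With $\rho(y)=(1+y^2)^{-1/2}$, we define the local norm
\begin{align*}
 [u]=\norm{\rho u}+\norm{\rho u'} .
\end{align*}
Condition \eqref{eq:range} and $\eps\le1$ are assumed throughout, so that $h,\eps\le M\alpha$. Constants $C$, and those implied by $O(\cdot)$, depend only on $M$ unless we say otherwise. Further dependences are shown by subscripts. Finally, $\lambda=(1+\alpha^2)^{-1}$.

\section{Walker walls and LLG near Walker walls}\label{sec:walls}
\paragraph{The Walker family.}
For an angle $\phi\in\R$ we set
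\begin{align*}
 k=\sqrt{1+K\sin^2\phi},\qquad a=K\cos2\phi,\qquad b=\tfrac K2\sin2\phi,\qquad c=b/k=\partial_\phi k .
\end{align*}
Let $\theta(y)=2\arctan e^{ky}$ and
\begin{align*}
 S=\sin\theta=\sech ky,\qquad Z=\cos\theta=-\tanh ky .
\end{align*}
Then $\theta'=kS$, $S'=kSZ$, $Z'=-kS^2$, and $\partial_\phi\theta=cyS$. The Walker profile $n_\phi$ and a tangent frame along it are
\begin{align*}
 n_\phi=(Z,S\cos\phi,S\sin\phi),\quad \tau_1=(-S,Z\cos\phi,Z\sin\phi),\quad \tau_2=n_\phi\times\tau_1=(0,-\sin\phi,\cos\phi).
\end{align*}
A solution of LLG is always understood to be an $S^2$-valued map with $m-n_0$ continuous in time with values in $H^2$. The distance to the Walker family is
\begin{align*}
 \dist(m)=\inf_{X,\phi\in\R}\norm{m-n_\phi(\cdot-X)}_2 .
\end{align*}
The formal angular velocity and the formal velocity of the wall are
\begin{align*}
 \Omega(\phi)=\lambda(h-\alpha b)=\lambda(h-h_W\sin2\phi),\qquad V(\phi)=\lambda(b+\alpha h)/k .
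\end{align*}
By \eqref{eq:range}, the function $\Omega$ and its first two derivatives are $O(\alpha)$.

\paragraph{Choice of coordinates.}
We use the stereographic coordinate $u\in\C$ centered at the profile:
\begin{align}\label{eq:chart}
 m(t,x)=\frac{(4-\abs u^2)\,n_\phi+4u_1\tau_1+4u_2\tau_2}{4+\abs u^2},\qquad \phi=\phi(t),\quad u=u(t,y),\quad y=x-X(t).
\end{align}
The operators $D=\partial_y-kZ$ and $D^*=-\partial_y-kZ$ satisfy
\begin{align*}
 DS=0,\qquad \cH_0:=D^*D=-\partial_y^2+k^2(1-2S^2),\qquad \Lambda:=DD^*=-\partial_y^2+k^2 .
\end{align*}
We also define
\begin{align*}
 \cH u=(\cH_0u_1+bZu_2)+i\big(bZu_1+(\cH_0+a)u_2\big),\qquad
 \cA u=\dot Xu'-\frac{\cH u+hZu}{\alpha+i}-i\dot\phi Zu .
\end{align*}

\begin{lem}\label{lem:eq}
In the coordinates \eqref{eq:chart}, LLG is equivalent to
\begin{align}\label{eq:u}
 u_t=\cA u+\mu S-\dot\phi\,cyS+\cN,\qquad \mu=k(\dot X-V)-i(\dot\phi-\Omega),
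\end{align}
where
\begin{align*}
 \cN=\frac1{\alpha+i}\Big(SN_2+N_3-\frac{2\bar u(u')^2}{4+\abs u^2}\Big)
 +\frac{Su^2}{4}\Big(k\dot X+i\dot\phi-\dot\phi\,cy+\frac h{\alpha+i}\Big).
\end{align*}
Here $N_2=O(\abs u^2+\abs u\abs{u'})$ is a smooth function of $(K,\phi,\theta,u,u')$ that is affine in $u'$, and $N_3=O(\abs u^3)$ is a smooth function of $(K,\phi,\theta,u)$.
\end{lem}
\begin{proof}
The chart is conformal, and $m\times\cdot$ becomes multiplication by $i$. The infinitesimal rotations about $\tau_2$ and about $e_1=Zn_\phi-S\tau_1$ become the vector fields $1+u^2/4$ and $iQ$, where $Q=S(1-u^2/4)+Zu$. Consequently, the tangential part of $e_1$ is represented by $-Q$, the derivative $m'$ by $z=u'+kS(1+u^2/4)$, and $m_t$ by
\begin{align*}
 u_t-\dot Xz+\dot\phi\big(iQ+cyS(1+u^2/4)\big).
\end{align*}
The tangential part of $m''$ is represented by
\begin{align}\label{eq:tension}
 z'+\tfrac12kSuz-\frac{2\bar uz^2}{4+\abs u^2} .
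\end{align}
Its terms of order zero and one in $u$ are $k^2SZ+u''+ik^2S^2u_2$. The tangential part of $m_1e_1-Km_3e_3$ is a smooth function of $(K,\phi,\theta,u)$, with terms of order zero and one given by
\begin{align*}
 -k^2SZ-ibS-\big(k^2(Z^2-S^2)u_1+bZu_2\big)-i\big(bZu_1+(k^2Z^2+a)u_2\big).
\end{align*}
The sum of the two expansions is $-ibS-\cH u$. All higher order terms in \eqref{eq:tension} other than $-2\bar u(u')^2/(4+\abs u^2)$ carry a factor $S$. The anisotropy term is odd in $u$ for $\theta\in\{0,\pi\}$, since $u\mapsto-u$ is then the rotation by $\pi$ about $e_1$. So its quadratic part carries a factor $S$ too. We obtain \eqref{eq:u} by collecting terms and using $(h+ib)/(\alpha+i)=kV-i\Omega$.
\end{proof}
If $\Omega(\phi)=0$, then $u=0$, $\dot\phi=0$, $\dot X=V$ solves \eqref{eq:u}. These are Walker's traveling waves. For $\dot\phi\ne0$, the term $\dot\phi\,cyS$ prevents $u$ from vanishing.

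\paragraph{Equations for position and angle.}
We determine $X$ and $\phi$ by requiring that $u$ belongs to
\begin{align*}
 \cX_\phi=\Big\{u\in H^1\ \Big|\ \int uS=0\Big\}.
\end{align*}
At $u=0$ and for fixed $m$, the derivatives of $\int uS$ with respect to $X$ and $\phi$ are $2$ and $-2i/k$. By the implicit function theorem, every $m$ with sufficiently small $\dist(m)$ therefore has a representation \eqref{eq:chart} with $u\in\cX_\phi$ and $\norm u_2\le C\dist(m)$. Among those with small $u\in\cX_\phi$, it is unique up to adding multiples of $2\pi$ to $\phi$.

\begin{lem}\label{lem:mod}
There are $\delta=\delta(M)>0$ and smooth real functions $\nu,\omega$ of $\phi\in\R$ and $\norm u_2<\delta$, which are $\pi$-periodic in $\phi$ and vanish at $u=0$, such that $\int uS$ is constant along a solution of \eqref{eq:u} if and only if
\begin{align}\label{eq:mod}
 \dot X=V(\phi)+\nu(\phi,u),\qquad \dot\phi=\Omega(\phi)+\omega(\phi,u).
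\end{align}
We use \eqref{eq:mod} to regard $\cN$ as a function of $(\phi,u)$. For $u,v\in\cX_\phi$ in this ball and $\sigma_j=\norm u_j+\norm v_j$, we have
\begin{enumerate}
\item[(i)] $\abs{\nu(\phi,u)-\nu(\phi,v)}\le C[u-v]$,
\item[(ii)] $\abs{\omega(\phi,u)-\omega(\phi,v)}\le C(\alpha+\sigma_1)[u-v]$,
\item[(iii)] $\norm{\cN(\phi,u)-\cN(\phi,v)}\le C\sigma_2[u-v]+C\sigma_2^2\norm{u-v}_1$,
\item[(iv)] $\norm{\cN(\phi,u)}_1\le C(\norm u_1+\norm u_2^2)\norm u_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\beta=\int ZSu$. Since $\int S^2=2/k$, $\int yS^2=0$, $\cH_0S=0$, and $\int u'S=-k\beta$, the condition $\frac d{dt}\int uS=0$ reads
\begin{align*}
 2\nu-\frac{2i}k\omega=k\dot X\beta+\frac{ib\bar\beta+h\beta+ia\int u_2S}{\alpha+i}+i\dot\phi\beta-\dot\phi\int u\,\partial_\phi S-\int\cN S ,
\end{align*}
where $\nu=\dot X-V$ and $\omega=\dot\phi-\Omega$. The right hand side is affine in $(\nu,\omega)$. The coefficients of $\nu$ and $\omega$ there vanish at $u=0$ and are Lipschitz with respect to $[\cdot]$. Hence the system is uniquely solvable for small $\delta$.

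Let $u\in\cX_\phi$. Because of $kV=b+O(\alpha)$ and $i/(\alpha+i)=1+O(\alpha)$, the right hand side at $\nu=\omega=0$ is the sum of $b(\beta+\bar\beta)$ and a term with Lipschitz constant $C(\alpha+\sigma_1)$ with respect to $[\cdot]$. This gives (i), and the same bound for $\omega$. As $b(\beta+\bar\beta)$ is real, the imaginary part of the system then gives (ii). Statements (iii) and (iv) follow from the form of $\cN$, the exponential decay of $S$, and $H^1\hookrightarrow L^\infty$.
\end{proof}
Equations \eqref{eq:u} and \eqref{eq:mod} form a semilinear parabolic system for $(\phi,u)$ that is $\pi$-periodic in $\phi$; the position $X$ is recovered by integration. The leading part $(\alpha+i)^{-1}\partial_y^2$ is sectorial on $H^1$, and the other terms are smooth maps into $H^1$ of $\phi$ and $u\in H^2$. The standard theory \cite[Chapter 3]{He} thus provides unique solutions in $H^2$. They depend continuously on the data and exist as long as $\norm u_2\le\delta/2$. Under this bound, $u\in H^3$ and $u_t\in H^1$ for $t>0$, with norms that are bounded on $t\ge1$ for fixed $\alpha,K,h$. A solution with $u\in\cX_\phi$ will be called a \emph{trajectory}. Near the Walker family, solutions of LLG and trajectories correspond to each other through \eqref{eq:chart}.

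\section{The linear operator $\cL$}\label{sec:L}
For $\alpha=h=0$, each $n_\phi$ travels with velocity $c$, and $\cA$ reduces to
\begin{align}\label{eq:L}
 \cL u=i\cH u+cu'=\big(cDu_1-(\cH_0+a)u_2\big)+iD^*(Du_1-cu_2).
\end{align}
We now transform $\cL$ into an operator with constant coefficients. Let $\Gamma$ be the Fourier multiplier with symbol
\begin{align*}
 \Gamma(\xi)=\sqrt{(\xi^2+1)(\xi^2+1+K)} .
\end{align*}
It does not depend on $\phi$, and $\Gamma^2=\Lambda(\Lambda+a)-b^2$. We define
\begin{align*}
 \cT u=p+i\Gamma g,\qquad\text{where}\qquad g=\Lambda^{-1}Du_2,\quad p=Du_1+bZg .
\end{align*}
Let $P$ be the orthogonal projection onto $\C S$. The operator $D^*\Lambda^{-1}D$ is an orthogonal projection with the same kernel as $D$, so it equals $1-P$.

\begin{lem}\label{lem:T}
The transformation $\cT$ has the following properties:
\begin{enumerate}
\item[(i)] $\cT-\partial_y$ and $\partial_\phi\cT$ are uniformly bounded on $H^j$ for $-1\le j\le2$, and $\cT$ vanishes on $\C S$.
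\item[(ii)] $\norm u_{j+1}\le C\norm{\cT u}_j$ and $\norm u_{j+1}\le C\norm{Du}_j$ for $u\in\cX_\phi$ and $j=0,1$.
\item[(iii)] $\cT\cL u=(c\,\partial_y+i\Gamma)\cT u$ for $u\in\cX_\phi\cap H^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) holds since $\Gamma\Lambda^{-1}-1$ has order $-2$ and $DS=0$. For $u\in\cX_\phi$ we have $u=D^*\Lambda^{-1}Du$, and so $u_2=D^*g$ and $u_1=D^*\Lambda^{-1}(p-bZg)$. This gives (ii).

For (iii), let $\tilde g,\tilde p$ be the functions that belong to $\cL u$. From \eqref{eq:L} and $u_2=-g'-kZg$ we get
\begin{align*}
 \tilde g=Du_1-cu_2=p+cg' .
\end{align*}
Next we use $Du_1=\tilde g+cD^*g$ and $cD+bZ=c\,\partial_y$ to compute
\begin{align*}
 \tilde p=cD(\tilde g+cD^*g)-(\Lambda+a)\Lambda g+bZ\tilde g
 =cp'+c^2(g''+\Lambda g)-(\Lambda+a)\Lambda g=cp'-\Gamma^2g .
\end{align*}
Therefore $\tilde p+i\Gamma\tilde g=(c\,\partial_y+i\Gamma)(p+i\Gamma g)$.
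\end{proof}
The quantity $\norm{\cT w}^2$ will be our Lyapunov functional. Away from the wall it agrees with the energy of the spin waves in the laboratory frame, as the next lemma shows. We write $\simeq$ for equality up to $O([w]\norm w_2)$.

\begin{lem}\label{lem:E}
The operator $\cE=\cT^*\cT$ has the form $\cE=\cH+\cK$ with $\norm{\cK w}+\norm{(\partial_\phi\cK)w}\le CK[w]$. For $w\in H^2$ we have
\begin{enumerate}
\item[(i)] $\ip{\cE w}{\cH w}\ge C^{-1}\norm w_2^2-C[w]\norm w_2$,
\item[(ii)] $\ip{\cE w}{w'}\simeq0$,
\item[(iii)] $\frac12\ip{(\partial_\phi\cE)w}w\simeq\ip{\cE w}{iZw}\simeq-\ip{\cL w}{Zw}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g,p$ belong to $w$. With $D^*g=(1-P)w_2$ and $D^*(Zg)=ZD^*g+kS^2g$, we find
\begin{align*}
 \norm p^2&=\norm{Dw_1}^2+2b\ip{w_1}{Z(1-P)w_2+kS^2g}+b^2\norm{Zg}^2,\\
 \norm{\Gamma g}^2&=\norm{Dw_2}^2+a\norm{(1-P)w_2}^2-b^2\norm g^2 .
\end{align*}
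Subtracting $\ip{\cH w}w$ from the sum leaves
\begin{align*}
 \ip{\cK w}w=2bk\ip{S^2w_1}g-b^2\norm{Sg}^2-2b\ip{Zw_1}{Pw_2}-a\norm{Pw_2}^2 .
\end{align*}
Since $\Lambda^{-1}$ is the convolution with $e^{-k\abs y}/(2k)$, we have $\norm{\rho g}+\norm{\rho\,\partial_\phi g}\le C\norm{\rho w}$. So this quadratic form and its $\phi$-derivative are bounded by $CK\norm{\rho w}^2$, and the estimate for $\cK$ follows by polarization. In particular, we may replace $\cE$ by $\cH$ in (i)--(iii).

As an operator on $(w_1,w_2)$,
\begin{align*}
 \cH+2k^2S^2=-\partial_y^2+1+K\begin{pmatrix}\sin^2\phi&Z\sin\phi\cos\phi\\ Z\sin\phi\cos\phi&\cos^2\phi\end{pmatrix}.
\end{align*}
The matrix is bounded and nonnegative. Hence $\norm w_2\le C\norm{\cH w}+C[w]$, which gives (i). The $y$-derivatives of the coefficients of $\cH$ decay exponentially, so (ii) follows by an integration by parts. Finally, $\partial_\phi S$, $\partial_\phi Z$, $Z'$, and $1-Z^2$ decay exponentially as well, and we read off
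\begin{align*}
 \tfrac12\ip{(\partial_\phi\cH)w}w\simeq\int\big(b(w_1^2-w_2^2)+aZw_1w_2\big)\simeq\ip{\cH w}{iZw}.
\end{align*}
Together with $\ip{\cL w}{Zw}=-\ip{\cH w}{iZw}-\frac c2\int Z'\abs w^2$, this is (iii).
\end{proof}
The error terms that contain $[w]$ will be controlled by dispersion. We put $\Psi=(1-\partial_y^2)^{-1/2}\cT$.

\begin{lem}\label{lem:disp}
\begin{enumerate}
\item[(i)] For every $\eta>0$ and all $w\in\cX_\phi\cap H^2$, we have $[w]\le\eta\norm w_2+C_\eta\norm{\Psi w}_{L^\infty}$.
\item[(ii)] Let $I$ be a compact interval, let $r:I\to\R$ be continuous, and let $\psi\in C(I,L^2)$ solve $\psi_t=r(t)\psi'+i\lambda\Gamma\psi+G$. Then
\begin{align*}
 \int_I\norm\psi_{L^\infty}^2\,dt\le C\abs I^{-1/2}\int_I\norm\psi^2\,dt+C\abs I^{3/2}\int_I\norm G^2\,dt .
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
If (i) fails, there are $(K_j,\phi_j)\to(K,\phi)\in[0,M]\times[0,\pi]$ and $w_j\in\cX_{\phi_j}$ with $[w_j]=1$, $\norm{w_j}_2\le1/\eta$, and $\norm{\Psi w_j}_{L^\infty}\to0$. A subsequence converges weakly in $H^2$, and hence strongly with respect to $[\cdot]$. The limit satisfies $w\in\cX_\phi$, $[w]=1$, and $\cT w=0$. This contradicts Lemma \ref{lem:T} (ii), which also holds for $K=0$.

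In (ii) we may assume $r=0$, because all norms are invariant under translations. We have
\begin{align*}
 \Gamma^3\,\partial_\xi^2\Gamma=2\xi^6+3(2+K)\xi^4+6(1+K)\xi^2+(2+K)(1+K)\ge2(1+\xi^2)^3,
\end{align*}
so $\partial_\xi^2\Gamma\ge2(1+K)^{-3/2}$. By van der Corput's lemma, the unitary group $e^{it\lambda\Gamma}$ maps $L^1$ to $L^\infty$ with norm at most $C\abs t^{-1/2}$. Such a bound implies the Strichartz estimate
\begin{align*}
 \norm\psi_{L^4(I,L^\infty)}\le C\norm{\psi(t_0)}+C\int_I\norm G\,dt\qquad\text{for every }t_0\in I
\end{align*}
(see \cite[Theorem 1.2]{KT}). We square it, average over $t_0$, and apply H\"older's inequality.
\end{proof}
Our last statement on $\cL$ will remove the source term in \eqref{eq:u} to leading order.

\begin{lem}\label{lem:corr}
There is $\Phi=\Phi(\phi)\in\cX_\phi$ with $\cL\Phi=cyS$ and $\norm\Phi_3+\norm{\partial_\phi\Phi}_3\le CK$.
\end{lem}
\begin{proof}
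We have $k^2+a-c^2=(1+K)/k^2\ge1$. So we can define
\begin{align*}
 \Phi_2=-cD^*\Lambda^{-1}(\Lambda+a-c^2)^{-1}S,\qquad\Phi_1=cD^*\Lambda^{-1}\Phi_2 .
\end{align*}
Both functions lie in the range of $D^*$, and the bounds hold because $c,\partial_\phi c=O(K)$. Moreover, $D\Phi_1=c\Phi_2$. From $D(yS)=S$ and $P(yS)=0$ we get $(\cH_0+a-c^2)\Phi_2=-cyS$. Now \eqref{eq:L} gives $\cL\Phi=cyS$.
\end{proof}

\section{Decay analysis for $\cA$}\label{sec:A}
In this section $X,\phi\in C^1([0,t_1])$ are given functions, and $\nu=\dot X-V(\phi)$, $\omega=\dot\phi-\Omega(\phi)$. Using $-(\alpha+i)^{-1}=\lambda(i-\alpha)$, we split $\cA$ as
\begin{align}\label{eq:split}
 \cA=\lambda\cL-\lambda\alpha\Big(\cH-\frac hkD\Big)+\nu\,\partial_y+(\lambda h-\dot\phi)\,iZ,\qquad\text{where}\quad \lambda h-\dot\phi=\lambda\alpha b-\omega .
\end{align}
The next lemma admits localized perturbations that are larger than the damping by any fixed factor. It is essential for us that the constants in its conclusion do not depend on this factor.

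\begin{lem}\label{lem:decay}
There are $C$ and $\gamma\in(0,\frac14]$, depending only on $M$, such that the following holds for every $B\ge1$ and $\eps\le\eps_0(M,B)$. Let $w\in C([0,t_1],H^2)\cap C^1([0,t_1],L^2)$ satisfy $w(t)\in\cX_{\phi(t)}$ and
\begin{align*}
 w_t=\cA w+\mu S+F
\end{align*}
with some function $\mu:[0,t_1]\to\C$. Assume that
\begin{align*}
 \abs\nu+\abs\omega\le B\eps,\qquad\norm F\le B\eps[w]+B\eps^2\norm w_1+f(t)
\end{align*}
with a continuous function $f\ge0$. Then
\begin{align}\label{eq:decay}
 \norm{w(t)}_1^2\le Ce^{-2\gamma\alpha t}\norm{w(0)}_1^2+\frac C\alpha\int_0^te^{-2\gamma\alpha(t-s)}f(s)^2\,ds .
\end{align}
\end{lem}
\begin{proof}
By Lemma \ref{lem:T}, the function $\zeta=\cT w$ solves
\begin{align}\label{eq:zeta}
 \zeta_t=\lambda(c\zeta'+i\Gamma\zeta)+\cT\big((\cA-\lambda\cL)w+F\big)+\dot\phi\,(\partial_\phi\cT)w .
\end{align}
The first operator on the right hand side is skew-symmetric, so
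\begin{align}\label{eq:energy}
 \frac12\frac d{dt}\norm\zeta^2=\ip{\cE w}{(\cA-\lambda\cL)w+F}+\frac{\dot\phi}2\ip{(\partial_\phi\cE)w}w .
\end{align}
We also note that $\abs{\dot\phi}\le C_B\alpha$ and $\norm{(\cA-\lambda\cL)w}\le C_B\alpha\norm w_2$. We distinguish two cases, with a number $K_1=K_1(M,B)>0$ that is chosen in the first one.

\smallskip\noindent
Case 1: $K\le K_1$. For $q=Dw$ we have, by $h\le1-1/M$ and Lemma \ref{lem:T} (ii),
\begin{align*}
 \Big\langle\cH_0w,\cH_0w-\frac hkDw\Big\rangle=\Big\langle q,\Lambda q-\frac hkDq\Big\rangle=\norm{q'}^2+\int(k^2+hZ)\abs q^2\ge C^{-1}\norm w_2^2 .
\end{align*}
The operators $\cE-\cH_0$, $\cH-\cH_0$, and $\partial_\phi\cE$ are $O(K)$ as maps from $H^1$ to $L^2$. The last two coefficients in \eqref{eq:split} are bounded by $C_B\eps$. Thus \eqref{eq:energy} yields
\begin{align*}
 \frac12\frac d{dt}\norm\zeta^2\le-(C^{-1}-C_BK)\,\alpha\norm w_2^2+Cf\norm w_2 .
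\end{align*}
For $K_1$ small, \eqref{eq:decay} follows from the inequalities of Young and Gronwall.

\smallskip\noindent
Case 2: $K>K_1$. Now $\alpha\le\eps_0/K_1$ and $h\le M\alpha$ are as small as we wish. We add the Zeeman energy of $w$ and consider
\begin{align*}
 \cG=\norm\zeta^2+h\int Z\abs w^2 ,
\end{align*}
which is comparable to $\norm w_1^2$. Differentiating $\int wS=0$ shows $\abs\mu\le C_B[w]+C\norm F$. Therefore
\begin{align*}
 \Big|\frac h2\frac d{dt}\int Z\abs w^2-\lambda h\ip{\cL w}{Zw}\Big|\le C_B\alpha^2\norm w_2^2+C_B\alpha[w]\norm w_2+C\norm F\norm w_2 .
\end{align*}
We combine this with \eqref{eq:energy} and insert \eqref{eq:split}. In $\frac12\dot\cG$ there occurs the sum
\begin{align*}
 (\lambda h-\dot\phi)\ip{\cE w}{iZw}+\frac{\dot\phi}2\ip{(\partial_\phi\cE)w}w+\lambda h\ip{\cL w}{Zw}.
\end{align*}
By Lemma \ref{lem:E} (iii), its three terms cancel up to $C_B\alpha[w]\norm w_2$. Parts (i) and (ii) of that lemma handle the terms with $\cH$ and $\nu$, and the term with $D$ has a coefficient of order $\alpha^2$. We arrive at
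\begin{align*}
 \tfrac12\dot\cG\le-C^{-1}\alpha\norm w_2^2+C_B\alpha^2\norm w_2^2+C_B\alpha[w]\norm w_2+Cf\norm w_2 .
\end{align*}
Let $\psi=\Psi w$. We apply Lemma \ref{lem:disp} (i) with $\eta$ small in terms of $B$. For small $\alpha$ this gives
\begin{align}\label{eq:G}
 \dot\cG+2\gamma\alpha\,\cG+\gamma\alpha\norm w_2^2\le C_B\alpha\norm\psi_{L^\infty}^2+C\alpha^{-1}f^2
\end{align}
with some $\gamma=\gamma(M)\in(0,\frac14]$.

For $t\le\alpha^{-1/2}$, estimate \eqref{eq:decay} follows from \eqref{eq:G}, since $\norm\psi_{L^\infty}^2\le C\cG$ and $\exp(C_B\alpha^{1/2})\le2$. For larger $t$, we divide $[0,t]$ into intervals $I$ with $\alpha^{-1/2}\le\abs I\le2\alpha^{-1/2}$. By \eqref{eq:zeta}, the function $\psi$ satisfies the equation in Lemma \ref{lem:disp} (ii) with $r=\lambda c$ and $\norm G\le C_B\alpha\norm w_2+Cf$. Hence
\begin{align*}
 \int_I\norm\psi_{L^\infty}^2\,ds\le C_B\alpha^{1/4}\int_I\big(\norm w_2^2+\alpha^{-2}f^2\big)\,ds .
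\end{align*}
We multiply \eqref{eq:G} by $e^{2\gamma\alpha s}$ and integrate over $[0,t]$. On each $I$ the weight varies by a factor of at most $2$. If $\alpha$ is small in terms of $B$, the contribution of $\psi$ is therefore absorbed by $\gamma\alpha\norm w_2^2$, up to a term bounded by that of $\alpha^{-1}f^2$. This proves \eqref{eq:decay}.
\end{proof}

\section{The fixed point argument}\label{sec:fix}
We return to the nonlinear system. The first step is to show that the deviation from the Walker family is controlled by the recent values of $\Omega$.

\begin{lem}\label{lem:apriori}
Let $R\ge1$ and $\eps\le\eps_0(M,R)$. Every trajectory with $\norm{u(0)}_2\le R\eps$ exists for all $t\ge0$ and satisfies
\begin{align}\label{eq:apriori}
 \norm{u(t)}_2\le C_R\Big(e^{-\gamma\alpha t}\norm{u(0)}_2+K\sup_{0\le s\le t}e^{-\gamma\alpha(t-s)/2}\abs{\Omega(\phi(s))}\Big).
\end{align}
In particular, $\norm{u(t)}_2\le C_R\eps$ and $\abs\omega\le C_R\alpha\norm u_2$.
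\end{lem}
\begin{proof}
Let $R'>R$, and consider an interval $[0,t_1]$ on which $\norm u_2\le R'\eps$. We prove \eqref{eq:apriori} on this interval with $C_R$ independent of $R'$, provided $\eps$ is small in terms of $R'$. The right hand side of \eqref{eq:apriori} is at most $C_R\eps$, so the lemma then follows by choosing $R'$ large and using continuity.

Set $W=K\abs{\Omega(\phi)}\le C\eps$ and $v=u-\Omega\Phi\in\cX_\phi$. By Lemma \ref{lem:corr}, we have $\norm{u-v}_2\le CW$ and
\begin{align*}
 v_t=\cA v+\mu S+F,\qquad F=\Omega(\cA-\cL)\Phi-\omega\,cyS-\dot\phi\,\partial_\phi(\Omega\Phi)+\cN .
\end{align*}
From \eqref{eq:split} and $\norm{\partial_\phi(\Omega\Phi)}_1\le C\alpha K$ we obtain
\begin{align}\label{eq:F}
 \norm{F-\cN}_1\le CW(\alpha+\abs\nu+\abs\omega)+CK\abs\omega .
\end{align}

We begin with the $H^1$-norm. Lemma \ref{lem:mod}, applied to the pairs $(u,\Omega\Phi)$ and $(\Omega\Phi,0)$, gives
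\begin{align*}
 \abs\nu+\abs\omega\le C(W+[v]),\quad\abs\omega\le C\alpha W+C_{R'}\alpha[v],\quad\norm\cN\le CW^2+C_{R'}\big(\eps[v]+\eps^2\norm v_1\big).
\end{align*}
So Lemma \ref{lem:decay} applies with $B=C_{R'}$ and $f=C\alpha W$. We conclude that
\begin{align}\label{eq:v}
 \norm{v(t)}_1^2\le Ce^{-2\gamma\alpha t}\norm{v(0)}_1^2+C\alpha\int_0^te^{-2\gamma\alpha(t-s)}W(s)^2\,ds .
\end{align}
In particular, $\norm u_1\le C_R\eps$.

We turn to the $H^2$-norm, and assume $(R')^2\eps\le1$. By the last bound and Lemma \ref{lem:mod}, we have $\abs\nu\le C_R\alpha$, $\abs\omega\le C_R\alpha\norm u_1$, and $\norm\cN_1\le C_R\alpha\norm u_2$. Then \eqref{eq:F} gives $\norm F_1\le C_R\alpha(W+\norm v_2)$. For $\zeta=\cT v$, Lemma \ref{lem:T} (i) shows $\norm{\cT\cH v+\zeta''}\le C\norm v_2$. Thus \eqref{eq:zeta} takes the form
\begin{align*}
 \zeta_t=\lambda(c\zeta'+i\Gamma\zeta+\alpha\zeta'')+G,\qquad\norm G\le C_R\alpha(W+\norm\zeta_1).
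\end{align*}
We test with $-\zeta''$ and use $\norm{\zeta'}^2\le\norm\zeta\norm{\zeta''}$ to get
\begin{align*}
 \frac d{dt}\norm{\zeta'}^2+\alpha\norm{\zeta'}^2\le C_R\alpha\big(W^2+\norm\zeta^2\big).
\end{align*}
Since $2\gamma\le\frac12$, integration shows that \eqref{eq:v} also holds with $\norm\cdot_2$ and $C_R$ in place of $\norm\cdot_1$ and $C$. This implies \eqref{eq:apriori}.
\end{proof}
If $h$ is only slightly larger than $h_W$, then $\Omega$ almost vanishes at $\phi=\pi/4$, and the correction $\omega$ could stop the rotation. This does not happen: $\Omega$ decreases only algebraically in time, whereas the memory in \eqref{eq:apriori} fades exponentially.

\begin{lem}\label{lem:pass}
Let $h>h_W$ and $\eps\le\eps_0(M)$. Along the trajectory with $\phi(0)=0$ and $u(0)=0$, the angle increases strictly to infinity. Writing $u(t)=U(\phi(t))$, we have
\begin{align}\label{eq:graph}
 \norm{U}_2\le CK\Omega,\qquad\abs{\omega(\phi,U)}\le C\eps\Omega\le\tfrac12\Omega,\qquad\norm{\partial_\phi U}\le CK .
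\end{align}
\end{lem}
\begin{proof}
As $\Omega$ is positive on $\R$, Taylor's formula gives $(\partial_\phi\Omega)^2\le2\Omega\sup\abs{\partial_\phi^2\Omega}\le C\alpha\Omega$. On any interval $[0,t_1]$ on which $\abs\omega\le\Omega$, it follows that $\abs{\frac d{dt}\Omega^{-1/2}}\le C\alpha^{1/2}$. With $\Omega\le C\alpha$ we obtain
\begin{align*}
 \Omega(\phi(s))\le\big(1+C\alpha(t-s)\big)^2\,\Omega(\phi(t))\qquad\text{for }0\le s\le t\le t_1 .
\end{align*}
Lemma \ref{lem:apriori} with $R=1$ now yields $\norm u_2\le CK\Omega$ and $\abs\omega\le C\eps\Omega\le\frac12\Omega$ on $[0,t_1]$. By continuity these bounds hold for all times, and so $\dot\phi\ge\frac12\min\Omega>0$. Finally, \eqref{eq:u} shows $\norm{u_t}\le C\norm u_2+CK\Omega\le CK\Omega$, and $\partial_\phi U=u_t/\dot\phi$.
\end{proof}
We compare two trajectories at equal angles rather than at equal times.

\begin{lem}\label{lem:compare}
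Let $h>h_W$, $R\ge1$, and $\eps\le\eps_0(M,R)$. Suppose that the graph of $U$ is traced by a trajectory and satisfies \eqref{eq:graph}. Let $(\phi,u)$ be a trajectory with $\norm{u(0)}_2\le R\eps$ whose angle stays in the domain of $U$. Then $w=u-U(\phi)$ satisfies
\begin{align*}
 \norm{w(t)}_1\le Ce^{-\gamma\alpha t}\norm{w(0)}_1\qquad\text{for all }t\ge0 .
\end{align*}
\end{lem}
\begin{proof}
Let $\Delta\nu$, $\Delta\omega$, $\Delta\mu$, $\Delta\cN$ be the differences of the values at $(\phi,u)$ and at $(\phi,U(\phi))$. The right hand side of \eqref{eq:u} at $(\phi,U(\phi))$ equals $(\Omega+\omega(\phi,U))\,\partial_\phi U$. With $\cA$ taken along $(\phi,u)$, we therefore have $w_t=\cA w+\Delta\mu\,S+F$, where
\begin{align*}
 F=\Delta\nu\,U'-\Delta\omega\,(iZU+cyS+\partial_\phi U)+\Delta\cN .
\end{align*}
Here $\norm{U'}\le C\eps$, and the bracket is $O(K)$ in $L^2$. Lemmas \ref{lem:mod} and \ref{lem:apriori} give $\abs{\Delta\nu}\le C[w]$ and $\abs{\Delta\omega}\le C_R\alpha[w]$, and so $\norm F\le C_R(\eps[w]+\eps^2\norm w_1)$. Since $w\in\cX_\phi$, we can apply Lemma \ref{lem:decay} with $f=0$.
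\end{proof}
The system is $\pi$-periodic in $\phi$. Hence, for the function $U$ of Lemma \ref{lem:pass}, the values $U(j\pi)$ are the iterates of $0$ under the return map from $\phi=0$ to $\phi=\pi$. They converge to a fixed point:

\begin{lem}\label{lem:fixed}
Let $h>h_W$ and $\eps\le\eps_0(M)$. There is a $\pi$-periodic function $U_*:\R\to H^2$ that satisfies \eqref{eq:graph} and whose graph is traced by a trajectory.
\end{lem}
\begin{proof}
The graph of $U(\cdot+\pi)$ is traced by the trajectory that starts at $(0,U(\pi))$, and $0\le\phi(t)\le C\alpha t$ along it. Lemma \ref{lem:compare} with $R=C$ gives
\begin{align*}
 \norm{U(\phi+\pi)-U(\phi)}_1\le Ce^{-\phi/C}\qquad\text{for }\phi\ge0 .
\end{align*}
So $U(\cdot+j\pi)$ converges in $H^1$, locally uniformly in $\phi$, to a $\pi$-periodic function $U_*$. The convergence also holds in $H^2$, because the trajectory is bounded in $H^3$ for $t\ge1$. By continuous dependence on the data and $\dot\phi\ge\frac12\min\Omega$, the graph of $U_*$ is traced by the trajectory through $(0,U_*(0))$. The first two bounds in \eqref{eq:graph} pass to the limit, and the third follows from them as before.
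\end{proof}
It remains to show that the threshold is exactly $h_W$. The symmetry in \eqref{eq:osc} adds $\pi$ to the angle and leaves $u$ unchanged. For an oscillating wall near the Walker family, $u$ is therefore $T$-periodic, and $\phi(t+T)-\phi(t)$ is a fixed odd multiple of $\pi$.

\begin{lem}\label{lem:none}
Let $h\le h_W$, $R\ge1$, and $\eps\le\eps_0(M,R)$. No trajectory with $\norm{u(0)}_2\le R\eps$ is an oscillating wall.
\end{lem}
\begin{proof}
Suppose there is one. We apply Lemma \ref{lem:apriori} with initial time $-jT$ and let $j\to\infty$. This gives
\begin{align}\label{eq:memory}
 \abs{\dot\phi(t)-\Omega(\phi(t))}\le C_R\eps\sup_{s\le t}e^{-\gamma\alpha(t-s)/2}\abs{\Omega(\phi(s))}\le C_R\eps h_W
\end{align}
for all $t\in\R$. Thus $\dot\phi>0$ whenever $\sin2\phi=-1$, and consequently $\phi(t)\to\pm\infty$ as $t\to\pm\infty$. When $\phi$ first reaches $\pi/4$, we have $\dot\phi\ge0$, so $h_W-h\le C_R\eps h_W$. The zero $\phi_0\in(0,\pi/4]$ of $\Omega$ then satisfies $\abs{\partial_\phi\Omega(\phi_0)}\le C_R\alpha\eps^{1/2}$. For small $\eps$, there is thus $\eta=\eta(M)\in(0,1]$ with
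\begin{align*}
 \abs{\Omega(\phi)}\le\tfrac14\gamma\alpha\abs{\phi-\phi_0}\qquad\text{for }\abs{\phi-\phi_0}\le\eta .
\end{align*}
We shift time so that $\phi(0)=\phi_0$, and set
\begin{align*}
 d(t)=\min\{\abs{\phi(t)-\phi_0},\eta\},\qquad Y=\sup_{t\le0}e^{\gamma\alpha t/2}d(t)<\infty .
\end{align*}
Then $\abs{\Omega(\phi)}\le C\alpha d$ at all times, and \eqref{eq:memory} implies
\begin{align*}
 \abs{\dot d}\le\tfrac14\gamma\alpha d+C_R\eps\alpha Ye^{-\gamma\alpha t/2}\qquad\text{for almost all }t\le0 .
\end{align*}
Integrating backwards from $d(0)=0$ gives $Y\le C_R\eps Y$. For small $\eps$ we get $Y=0$. So $\phi$ is constant for $t\le0$, which contradicts $\phi(t)\to-\infty$.
\end{proof}
For $h>h_W$, the formal period and the formal mean velocity are
\begin{align*}
 T_0=\int_0^\pi\frac{d\phi}\Omega=\frac{\pi(1+\alpha^2)}{\sqrt{h^2-h_W^2}},\qquad
 V_0=\frac1{T_0}\int_0^\pi\frac V\Omega\,d\phi=\frac1{T_0}\int_0^\pi\frac{\frac K2\sin2\phi+\alpha h}{(h-h_W\sin2\phi)\sqrt{1+K\sin^2\phi}}\,d\phi .
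\end{align*}
The preceding lemmas combine to our main theorem.

\begin{theorem}\label{thm:main}
For every $M\ge2$ there are $C_0,\gamma>0$, and for every $R\ge1$ there is $\eps_0=\eps_0(M,R)>0$, such that the following holds whenever $\alpha,K,h$ satisfy \eqref{eq:range} and $\alpha K\le\eps_0$.
\begin{enumerate}
\item[(i)] If $h>h_W$, then LLG has an oscillating wall $m_*$ with
\begin{align*}
 \sup_t\dist(m_*(t))\le C_0Kh,\qquad\abs{T/T_0-1}\le C_0\alpha K,\qquad\abs{\ell/T-V_0}\le C_0Kh .
\end{align*}
\item[(ii)] If $h>h_W$, then every solution with $\dist(m(0))\le R\alpha K$ exists for all $t\ge0$, and there are $t_0,x_0\in\R$ and $C'\ge0$ with
\begin{align*}
 \norm{m(t,\cdot)-m_*(t+t_0,\cdot-x_0)}_1\le C'e^{-\gamma\alpha t}\qquad\text{for all }t\ge0 .
\end{align*}
For fixed $\alpha,K,h$, the constant $C'$ tends to zero as $m(0)\to m_*(0)$ in $H^2$. Every oscillating wall with $\dist(m(0))\le R\alpha K$ is a translate of $m_*$ in space and time.
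\item[(iii)] If $h\le h_W$, there is no oscillating wall with $\dist(m(0))\le R\alpha K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(\phi_*,U_*(\phi_*))$ be the trajectory of Lemma \ref{lem:fixed}, let $X_*$ be its position, and let $m_*$ be the corresponding solution of LLG. It satisfies \eqref{eq:osc} with
\begin{align*}
 T=\int_0^\pi\frac{d\phi}{\Omega+\omega(\phi,U_*)},\qquad\ell=\int_0^\pi\frac{V+\nu(\phi,U_*)}{\Omega+\omega(\phi,U_*)}\,d\phi .
\end{align*}
By \eqref{eq:graph} and $\Omega\le2h$, we have $\Omega+\omega=\Omega(1+O(\eps))$ and $\norm{U_*}_2+\abs\nu\le CKh$. Also, $\eps\abs V\le\eps(K+\alpha h)\le CKh$, since $\eps<2h$. This proves (i).

For (ii), Lemmas \ref{lem:apriori} and \ref{lem:compare} show that the solution is global and that $w=u-U_*(\phi)$ satisfies $\norm{w(t)}_1\le Ce^{-\gamma\alpha t}\norm{w(0)}_1$. Define $s(t)$ by $\phi_*(s(t))=\phi(t)$. From \eqref{eq:mod} and Lemma \ref{lem:mod} we get
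\begin{align*}
 \abs{\dot s-1}+\Big|\frac d{dt}\big(X-X_*(s)\big)\Big|\le C_{\alpha,K,h}\norm w_1 .
\end{align*}
Hence $s(t)-t$ and $X(t)-X_*(s(t))$ converge at the rate $e^{-\gamma\alpha t}$ to limits $t_0$ and $x_0$. The translates of $m_*$ depend Lipschitz continuously in $H^1$ on both shifts. So the estimate holds with $C'=C_{\alpha,K,h}\norm{w(0)}_1$. If $m$ is an oscillating wall, then $w$ is periodic and therefore zero, and $m$ is a translate of $m_*$.

Statement (iii) is Lemma \ref{lem:none}.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(i)] {\itshape For $R>C_0M$, the set of initial data in the theorem is a neighborhood of the orbit of $m_*$. So $m_*$ is orbitally stable with asymptotic phase and position, and for $h>h_W$ this set contains no traveling wave.}
\item[(ii)] {\itshape Fix any $K>0$ and $\eta>1$, put $h=\eta h_W$, and let $\alpha\to0$. Then
\begin{align*}
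 \frac\ell T\to\frac{\sqrt{\eta^2-1}}\pi\int_0^\pi\frac{c(\phi)}{\eta-\sin2\phi}\,d\phi .
\end{align*}
As $\eta\downarrow1$, the limit tends to $K/\sqrt{4+2K}$, the velocity of Walker's wave at $h=h_W$. As $\eta\to\infty$, it tends to $\frac1\pi\int_0^\pi\partial_\phi k\,d\phi=0$. This is the collapse of the mean velocity beyond the Walker field.}
\item[(iii)] {\itshape Fix any $\alpha>0$ and $h_1<1$, and let $K\to0$. Then the theorem covers all fields $h_W<h\le h_1$. Since $kV=(h-\Omega)/\alpha$, it gives the classical formula
\begin{align*}
 \frac\ell T=\frac h\alpha-\frac{\sqrt{h^2-h_W^2}}{\alpha(1+\alpha^2)}+O(Kh),
\end{align*}
with a constant depending on $\alpha$ and $h_1$.}
\item[(iv)] {\itshape We make no claim when $\alpha K$ is of order one, or in the limit $h/\alpha\to\infty$.}
\end{enumerate}

\end{document}
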